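# An Exact Law for Characteristic Spatial Scales in Earthquake Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zöller, Engbert, Hainzl and Kurths defined a characteristic scale as the radius at which seismic data differ most significantly from surrogate data. Their simulations indicated that this radius grows with the coupling $C$. Replacing their count of periodic orbits by a pair statistic, we prove that the significance peaks at the radius $s_*/(2\sqrt{1-C})+O(1)$, where $s_*\approx2.32$ solves an explicit equation. The law holds for every relaxation rule with independent random loading, bounded stress and nearest-neighbour transfer, including their non-Abelian automaton. In a heterogeneous medium the peak measures a local average of the coupling. We bound its error for a finite record and show that no other method has a smaller order of error in this class, apart from lattice rounding.

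## I. Introduction

A spatially extended system can look noisy in a small window and featureless in a large one. Rand and Wilson [1] proposed to observe it at an intermediate scale. Zöller et al. [2] applied this idea to seismicity. They counted candidates for unstable periodic orbits in discs of growing radius and selected the radius of highest significance against surrogate data. Simulations of a cellular automaton at three couplings led them to interpret this radius as a local coupling strength.

Related scales have been defined through fluctuation and prediction errors [3] and, recently, through information measures on networks [4]. This work is mainly numerical, with calculations for special cases such as Gaussian processes. For dissipative sandpiles, a length of order $(1-C)^{-1/2}$ is known from the mean response and from the Abelian theory [5–7]. These results do not say whether a significance curve computed from a record has a peak, where it lies, or how accurately it determines the coupling.

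The purpose of this paper is to answer these three questions. We retain the comparison with randomized data and the search over radii from [2], but change the discriminating statistic. A change is necessary for a law that holds for all relaxation rules, as we show in Sec. V B.

Several ingredients are known. The Green function solution of the stress balance goes back to Dhar [5]. Long-time covariances of the form used below occur for point processes, queues and integrate-and-fire networks [8], and the correlation function $sK_1(s)$ is Whittle's [9]. The pair statistic is of Moran's type, and scanning such statistics over distance is common in spatial analysis [10]. Fourth-root error rates are familiar from diffusions observed in noise [11]. To our knowledge, the scale–coupling law, its local form and its optimality are new.

Section II describes the data and Sec. III the procedure. Section IV proves the law and the error bound. Section V treats specific models and the lower bound.

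## II. Data and Pre-processing

The cells are the points $x\in\mathbb Z^2$. During the time step $t=1,\dots,T$, cell $x$ receives a load $L_t(x)$ and releases an energy $R_t(x)$. A fraction $C(x)\in[0,1)$ of the release is shared equally among its four neighbours. If $P$ denotes the average over these neighbours, the stress obeys

$$Z_t-Z_{t-1}=L_t-R_t+P(CR_t).\tag{1}$$

We call the system *balanced* if Eq. (1) and the following conditions hold. For random variables, $\|\cdot\|_p$ is the $L^p$ norm.

* The loads are independent. They have bounded means $\mu(x)$ and a common variance $v>0$, and $\|L_t(x)-\mu(x)\|_8\le\kappa\sqrt v$.
* The stress satisfies $\|Z_t(x)\|_2\le b$, where $b^2\ge v$. Also $\sup_x\|R_t(x)\|_2<\infty$.

Nothing is assumed about thresholds, stress drops, the order of topplings, stationarity or mixing. Only the release is observed. It is assigned to the cell where it occurs; catalogues with a single position per event are treated in Sec. V C.

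We divide the record into $n\ge2$ windows of length $\tau$. Let $X_i(x)$ be the release of cell $x$ in window $i$, minus its mean over the $n$ windows. Define $W_i$ and $V_i$ in the same way from the load and the stress change. Then

$$(1-PC)X_i=W_i-V_i,\qquad \|V_i(x)\|_2\le4b.\tag{2}$$

For a constant coupling $C=1-\epsilon$, put

$$\xi=\frac1{2\sqrt\epsilon},\qquad G=(1-CP)^{-1}.$$

The operator $G$ is convolution with a symmetric kernel $g\ge0$ of total mass $1/\epsilon$. Its Fourier transform is $1/D(k)$, where

$$D(k)=1-\tfrac C2(\cos k_1+\cos k_2).$$

We write $\gamma=g*g$.

## III. Characteristic Spatial Scales

Fix a set $\Lambda$ of $N$ centres. The case $N=1$ gives a local analysis, and a large $\Lambda$ gives a spatial average. The procedure has four steps.

**i. Pair statistic.** For a finite region $B$ not containing the origin, compute

$$Q(B)=\sum_{i=1}^n\sum_{x\in\Lambda}X_i(x)\sum_{y\in B}X_i(x+y).$$

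This measures how closely a cell follows its surroundings.

**ii. Surrogate data.** In each term, replace $X_i(x+y)$ by an independent draw from the pooled values $X_j(x')$, $x'\in\Lambda$. The resulting $Q_s$ has mean zero and variance $|B|\,(\sum_{i,x}X_i(x)^2)^2/(nN)$.

**iii. Significance.** As in [2], let $K$ be the deviation from the surrogate mean in units of the surrogate standard deviation. Thus

$$K(B)=\sqrt{nN}\,\frac{\sum_{y\in B}\Gamma(y)}{\Gamma(0)\sqrt{|B|}},\qquad 
\Gamma(y)=\frac{\sum_i\sum_{x\in\Lambda}X_i(x)X_i(x+y)}{(n-1)N}.\tag{3}$$

**iv. Extraction of the scale.** Let $B_r=\{y:0<|y|\le r\}$, where $r$ runs through the lattice distances $1,\sqrt2,2,\dots$. The *characteristic scale* $\hat r$ is the first local maximum of $K(B_r)$.

## IV. Results of the Analysis

We write $f\lesssim h$ if $f\le Ah$ with a constant $A$ depending at most on $\kappa$ and on the parameters $a,S$ introduced below. The symbols $K_0,K_1,K_2$ denote modified Bessel functions.

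### A. The scale–coupling law

**Theorem 1.** *Consider a balanced system with constant coupling $C\in(0,1)$.*

*(a) As $n,\tau\to\infty$, the ratio $K(B)/\sqrt{nN}$ converges in probability to*

$$k_C(B)=\frac{\sum_{y\in B}\gamma(y)}{\gamma(0)\sqrt{|B|}}.$$

*(b) Among the squares $\{0<|y|_\infty\le j\}$, the function $k_C$ attains a maximum. If $C'>C$, every maximizing $j$ for $C'$ is at least as large as every maximizing $j$ for $C$.*

*(c) As $C\to1$, every radius that maximizes $k_C(B_r)$ satisfies*

$$r=\frac{s_*}{2\sqrt{1-C}}+O(1),\tag{4}$$

*where $s_*$ is the unique positive root of $s^3K_1(s)+s^2K_2(s)=2$. The maximum equals $2\sqrt\pi\,s_*^2K_1(s_*)\,\xi+O(1)$. No region of any other shape exceeds it by more than $O(1)$.*

Tables of Bessel functions give $s_*\approx2.32$.

The proof uses two lemmas. Put $\rho(s)=sK_1(s)$, with $\rho(0)=1$. This function is decreasing and Lipschitz, since $\rho'=-sK_0$. Also put

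$$\omega(z)=e^{-|z|/(2\xi)},\qquad \|h\|_\omega^2=\sum_z h(z)^2/\omega(z),$$

and let $\nabla$ denote the lattice gradient.

**Lemma 1.** *For $\epsilon\le1/4$ we have $\gamma(0)=\|g\|_{\ell^2}^2\asymp\xi^2$, and*

$$\|g\|_\omega^2\lesssim\xi^2,\qquad\|\nabla g\|_\omega^2\lesssim\log2\xi,\tag{5}$$

$$\|g(\cdot+y)-g\|_{\ell^2}^2\lesssim\xi^2(|y|/\xi)^{3/2},\tag{6}$$

$$|\gamma(y)/\gamma(0)-\rho(|y|/\xi)|\lesssim\xi^{-2}\log2\xi.\tag{7}$$

*Proof.* On $[-\pi,\pi]^2$ we have $D\asymp\epsilon+|k|^2$. Parseval's identity gives the order of $\gamma(0)$. Together with $|1-e^{ik\cdot y}|^2\lesssim(|k||y|)^{3/2}$, it gives Eq. (6).

Multiplying $g$ by $e^{\pm\sqrt\epsilon z_j}$ shifts $k_j$ by an imaginary amount of size $\sqrt\epsilon$. The real part of the shifted symbol is at least

$$D(k)-\tfrac12(\cosh\sqrt\epsilon-1)\ge D(k)/2.$$

The shifted gradient multiplier has squared modulus $\lesssim\epsilon+|k|^2$. Since $1/\omega(z)\le\sum_{j,\pm}e^{\pm2\sqrt\epsilon z_j}$, Parseval's identity gives Eq. (5).

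Finally, let $D_0=\epsilon+|k|^2/4$. Then $|D-D_0|\lesssim\epsilon|k|^2+|k|^4$, so $|D^{-2}-D_0^{-2}|\lesssim1/D_0$. The integral of $1/D_0$ over $[-\pi,\pi]^2$ is $O(\log2\xi)$, and that of $D_0^{-2}$ over the complement is $O(1)$. The inverse Fourier transform of $D_0^{-2}$ on $\mathbb R^2$ is $\rho(|y|/\xi)/(\pi\epsilon)$. This proves Eq. (7). ∎

**Lemma 2.** *The root $s_*$ exists and is unique. For each $S>s_*$ there are $c,A>0$ with the following property. Suppose that $1/\xi\le\delta\le c$ and*

$$|f(y)-\rho(|y|/\xi)|\le\delta\quad\text{for }|y|\le S\xi.$$

*Then $|B_r|^{-1/2}\sum_{B_r}f$ is strictly increasing for $r\le(s_*-A\delta)\xi$ and strictly decreasing for $(s_*+A\delta)\xi\le r\le S\xi$. Its first local maximum is within $A\delta\xi$ of $s_*\xi$.*

*Proof.* Define

$$\Phi(s)=\int_0^s u\rho(u)\,du=2-s^2K_2(s),\qquad H(s)=\Big(\frac{\Phi(s)}s\Big)'=\rho(s)-\frac{\Phi(s)}{s^2}.$$

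The function $s^2H=s^3K_1+s^2K_2-2$ vanishes at $0$, tends to $-2$ at infinity, and has derivative $s^2(K_1-sK_0)$.

The ratio $K_1/K_0$ is the mean of $\cosh u$ under the weight $e^{-s\cosh u}du$ on $(0,\infty)$, so it decreases in $s$. Hence $K_1-sK_0$ changes sign exactly once, from positive to negative. It follows that $H$ has a single zero $s_*$, and that this zero is simple. Since $H(0)=1/2$, on $[0,S]$ the function $H$ has the sign of $s_*-s$ and satisfies $|H(s)|\gtrsim|s-s_*|$.

Consider consecutive radii $r<r'\le r+1$, with $m=|B_r|$, $m'=|B_{r'}|$ and $s=r/\xi$. Let $\bar f$ and $f_{\rm new}$ be the means of $f$ on $B_r$ and on $B_{r'}\setminus B_r$. The increment of the curve has the sign of

$$f_{\rm new}-\frac{\bar f}{1+\sqrt{m'/m}}.\tag{8}$$

We have $f_{\rm new}=\rho(s)+O(\delta)$ and

$$\bar f=2\Phi(s)/s^2+O(\delta)>0.\tag{9}$$

Indeed, replacing the lattice mean of $\rho$ by its disc mean affects a fraction $O(1/r)$ of the area, while $\rho$ varies by $O(r/\xi)$ over the disc and by $O(1/\xi)$ over a cell.

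Since $m'>m$, expression (8) is always at least $H(s)-O(\delta)$. For $s\ge s_*$ we have $m'/m=1+O(1/\xi)$, so it equals $H(s)+O(\delta)$. The lemma follows. ∎

*Proof of Theorem 1.* (a) By Eq. (2), $X_i=GW_i-GV_i$. The second term has norm at most $4b/\epsilon$, which is negligible compared with $\sqrt\tau$. Before the mean over windows is subtracted, the first term is independent from window to window. It has covariance $v\tau\gamma$ and fourth moments $O(\tau^2)$. Chebyshev's inequality gives $\Gamma(y)/(v\tau)\to\gamma(y)$.

(b) A maximum exists because $\gamma$ is positive and summable. With $\lambda=(1-C)/C$,

$$\gamma(y)=C^{-2}\int_0^\infty te^{-\lambda t}p_t(y)\,dt,\tag{10}$$

where $p_t$ is the law of the rate-one simple random walk. Its two coordinates are independent. The modulus of each equals $j$ with probability

$$f_j(t)=(2-\delta_{j0})e^{-t/2}I_j(t/2).$$

The ratio of modified Bessel functions $I_{j+1}/I_j$ is strictly increasing on $(0,\infty)$ [12]. Hence so is $f_{j+1}/f_j$.

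The walk lies on the shell $|y|_\infty=j$ with probability $h_j=f_j(f_j+2\sum_{l<j}f_l)$. Therefore

$$\frac{h_{j+1}}{h_j}=\frac{f_{j+1}}{f_j}\left(1+\frac{1+f_{j+1}/f_j}{1+2\sum_{l<j}f_l/f_j}\right)$$

is strictly increasing in $t$. With $H_j=h_1+\dots+h_j$, the same then holds for $H_{j+1}/H_j$.

By Eq. (10), the ratio of the values of $k_C$ on the squares $j+1$ and $j$ is a constant depending on $j$, times the mean of $H_{j+1}/H_j$ under the weight $te^{-\lambda t}H_j(t)\,dt$. The derivative of this mean in $\lambda$ is minus the covariance of $H_{j+1}/H_j$ with $t$, which is negative. Thus the ratio strictly increases with $C$. A square that is at least as good as a smaller one at $C$ is therefore strictly better at $C'$.

(c) For every region, $k_C(B)\lesssim\xi^2/\sqrt{|B|}$. Regions with $|B|$ above a large multiple of $\xi^2$ are therefore not competitive.

For the others, write $|B|=\pi s^2\xi^2$. Equation (7), the monotonicity of $\rho$ and the estimate (9) give

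$$k_C(B)\le2\sqrt\pi\,\xi\,\Phi(s)/s+O(1),$$

with equality for discs. The right side is largest at $s_*$, where $\Phi(s_*)=s_*^3K_1(s_*)$. Finally, Eq. (7) and Lemma 2, with $S$ large and $\delta=O(1/\xi)$, give Eq. (4). ∎

### B. Finite records and local coupling

Now let the coupling vary in space. Fix a reference value $\epsilon\le1/4$, to which $\xi$, $G$ and $g$ refer, and a constant $a\ge1$. Suppose that

$$1-C(x)=\epsilon\,[1+u(x)+\operatorname{div}F(x)]\ge\epsilon/a,\qquad|\operatorname{div}F|\le a.\tag{11}$$

Here $F$ is a bounded vector field and $\operatorname{div}F(x)=\sum_j[F_j(x)-F_j(x-e_j)]$. We measure the heterogeneity near $\Lambda$ by

$$\theta^2=\max_{x\in\Lambda}\frac1{\xi^2}\sum_ze^{-|z-x|/(4\xi)}u(z)^2+\frac{\log2\xi}{\xi^2}\sup|F|^2.$$

**Theorem 2.** *Fix $S>s_*$, and put $M=\max(1,N/\xi^2)$ and*

$$\delta=\frac{b\,\xi}{\sqrt{v\tau}}+\frac1{\sqrt{nM}}+\theta+\frac1\xi.$$

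*There are $c,A>0$, depending only on $\kappa,a,S$, such that the following holds for every balanced system satisfying Eq. (11). If $0<\zeta<1$ and $\delta\le c\zeta$, then with probability at least $1-\zeta$,*

$$|\hat r/\xi-s_*|\le A\delta/\zeta.\tag{12}$$

*On the same event, $K(B_r)$ strictly increases for radii below the interval in Eq. (12), and strictly decreases from its upper end to $S\xi$.*

Thus $1-s_*^2/(4\hat r^2)$ estimates the local coupling. Distant regions enter $\theta$ with exponentially small weight.

The coupling need not be smooth. Suppose $1-C\le a\epsilon$, and divide the lattice into blocks of side $\ell$. Take $u$ to be the block mean of $(1-C)/\epsilon-1$. The remainder sums to zero on each block. Partial sums along the rows, and partial sums of the row means, express it as $\operatorname{div}F$ with $|F|\lesssim\ell$. For $\ell\ll\xi/\sqrt{\log\xi}$, only the block means matter. The scale then measures the *arithmetic mean* of the coupling, even if the dissipation fluctuates by a fixed factor from cell to cell.

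*Proof.* Put $\sigma^2=v\tau\gamma(0)\asymp v\tau\xi^2$. We show that

$$\mathbb E\max_{|y|\le S\xi}\big|\Gamma(y)/\sigma^2-\rho(|y|/\xi)\big|\lesssim\delta.\tag{13}$$

Markov's inequality and Lemma 2 then prove the theorem. We may assume $\delta\le1$.

Omit the window index. Let $G_C=(1-PC)^{-1}$, $Y=GW$ and $Y'=G_CW$. Equation (2) and the resolvent identity give $X=Y+U_1+U_2$, where

$$U_1=-G_CV,\qquad U_2=Y'-Y=-\epsilon\,GP\big[(u+\operatorname{div}F)Y'\big].$$

For a random field $f$, define

$$[f]^2=\max_{x\in\Lambda}\mathbb E\max_{|y|\le S\xi}f(x+y)^2.$$

A shift by at most $S\xi$ changes $\omega$ by a bounded factor. The Cauchy–Schwarz inequality therefore gives

$$[h*\varphi]^2\lesssim\|h\|_\omega^2\,\max_{x\in\Lambda}\sum_z\omega(z-x)\,\mathbb E\varphi(z)^2.\tag{14}$$

*Stored stress.* By its Neumann series, the kernel of $G_C$ is nonnegative and bounded by the homogeneous kernel with dissipation $\epsilon/a$. Apply Eqs. (5) and (14) with that dissipation and its weight. This gives

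$$[U_1]\lesssim b\xi^2\lesssim\delta\sigma.$$

The same comparison and the independence of the loads give $\mathbb EY'(z)^2\lesssim\sigma^2$ for all $z$.

*Heterogeneity.* The kernel $h=Pg$ also obeys Eq. (5). By Eq. (14), the part of $U_2$ containing $u$ contributes $O(\theta^2\sigma^2)$ to $[U_2]^2$.

For the other part, take the gradient of $Y'=Y+U_2$ and use the weighted Cauchy–Schwarz inequality:

$$\mathbb E|\nabla Y'(z)|^2\lesssim v\tau\log(2\xi)\Big[1+\epsilon\sum_w\omega(w-z)u(w)^2\Big].$$

Since $\sum_z\omega(z-x)\omega(w-z)\lesssim\xi^2\omega(w-x)^{1/2}$ and $\theta\le1$, we obtain, for $x\in\Lambda$,

$$\sum_z\omega(z-x)\,\mathbb E|\nabla Y'(z)|^2\lesssim\sigma^2\log2\xi.$$

Summation by parts bounds $|h*(Y'\operatorname{div}F)|$, up to unit shifts and a constant, by

$$\sup|F|\,\big(|\nabla h|*|Y'|+h*|\nabla Y'|\big).$$

By Eq. (14), each of these two convolutions has $[\cdot]^2\lesssim\sigma^2\xi^2\log2\xi$. Multiplying by $\epsilon^2\sup|F|^2$ shows that $[U_2]\lesssim\theta\sigma$.

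*Sampling error.* We use Whittle's inequalities [13]. If the $w_j$ are independent and centred, with $\|w_j\|_8\le w$, then

$$\Big\|\sum c_jw_j\Big\|_8\lesssim w\|c\|_{\ell^2},\qquad
\Big\|\sum c_{jk}(w_jw_k-\mathbb Ew_jw_k)\Big\|_4\lesssim w^2\|c\|_{\rm HS},$$

where HS denotes the Hilbert–Schmidt norm. By the first inequality, the centred window loads have $w\lesssim\sqrt{v\tau}$.

Let $\Gamma_Y$ be defined like $\Gamma$, with $Y$ in place of $X$. Its mean is $v\tau\gamma(y)$. It is a quadratic form in the centred window loads, with matrix

$$\frac{\Pi\otimes A_y}{(n-1)N},\qquad A_y=\sum_{x\in\Lambda}g(x-\cdot)\otimes g(x+y-\cdot).$$

Here $\Pi$ is the projection of rank $n-1$ that subtracts the mean over windows. Using either the triangle inequality or the operator norm $\|G\|=1/\epsilon$, we find

$$\|A_y-A_{y'}\|_{\rm HS}\le\min\big(N\|g\|_{\ell^2},\sqrt N/\epsilon\big)\,\|g(\cdot+y)-g(\cdot+y')\|_{\ell^2}.$$

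The same bound holds for $A_0$, with last factor $\|g\|_{\ell^2}$. Hence $e=\Gamma_Y-v\tau\gamma$ satisfies, by Eq. (6),

$$\|e(0)\|_4\lesssim\frac{\sigma^2}{\sqrt{nM}},\qquad\|e(y)-e(y')\|_4\lesssim\frac{\sigma^2}{\sqrt{nM}}\Big(\frac{|y-y'|}\xi\Big)^{3/4}.$$

Connect each $y$ to the origin through successively coarser dyadic grids. At spacing $2^{-j}\xi$ there are $O(4^j)$ links. The largest increment over these links has $L^4$ norm $\lesssim4^{j/4}2^{-3j/4}\sigma^2/\sqrt{nM}$, which is summable in $j$. Thus

$$\mathbb E\max_{|y|\le S\xi}|e(y)|\lesssim\sigma^2/\sqrt{nM}.$$

The same argument for the linear form $Y$ gives $[Y]\lesssim\sigma$.

Finally, with $U=U_1+U_2$,

$$\mathbb E\max_{|y|\le S\xi}|\Gamma(y)-\Gamma_Y(y)|\lesssim[Y][U]+[U]^2\lesssim\delta\sigma^2.$$

Together with Eq. (7), this proves Eq. (13). ∎

## V. Calculations with Models

### A. The automaton of Zöller et al.

In the variable-coupling model of [2], a cell with $Z>Z_{\rm crit}$ drops to zero and passes $CZ/4$ to each neighbour. We drive it with unit grains at Poisson rate one per cell, and take $Z_{\rm crit}\ge1$. Each toppling dissipates at least $(1-C)Z_{\rm crit}$, so avalanches on a finite grid terminate. Summing the topplings in a unit of time gives Eq. (1), with $v=1$ and $b=Z_{\rm crit}$.

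A grid with open boundary can be extended to $\mathbb Z^2$. Give each exterior cell $C=0$ and an independent load, and let it release at once whatever it receives. This leaves the interior unchanged.

If $\Lambda$ is at distance $d$ from the exterior and the interior coupling is constant, then

$$\theta^2\lesssim\xi^4(1+d/\xi)e^{-d/(4\xi)}.$$

So the boundary is negligible once $d$ exceeds a constant times $\xi\log\xi$. Theorem 2 then gives the law (4) for this automaton, for any stable initial state and any order of topplings. For fixed $C$ and $B$, the limit in Theorem 1(a) is recovered as the grid grows, because the kernel of $G_C$ increases to that of $G$.

### B. The best possible accuracy

For constant coupling and a record of length $T$, put

$$\beta=\frac{b^2\xi^2}{vT},\qquad\eta_*=\beta^{1/2}+(\beta/M)^{1/4}.$$

Choose $n=\max(2,\lceil(\beta M)^{-1/2}\rceil)$ and $\tau=\lfloor T/n\rfloor$. It suffices to know this $n$ up to a constant factor. For small $\eta_*$ and $1/\xi$, Theorem 2 gives, with any fixed confidence,

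$$|\hat r-s_*\xi|\lesssim1+\eta_*\xi.\tag{15}$$

The next theorem shows that no method can improve the second term.

**Theorem 3.** *Fix $S$. There is $c>0$ such that the following holds whenever $\epsilon\le1/4$, $b^2\ge v$, $\Lambda$ is a square and $\eta_*\le1$. There are two balanced systems with constant dissipations $\epsilon$ and $(1+c\eta_*)\epsilon$, stress bound $b$, and Gaussian loads of variance between $4v/9$ and $v$. Their complete release records within distance $S\xi$ of $\Lambda$ have laws at total variation distance at most $1/2$.*

*Consequently, every estimator of $\xi$ errs by $\gtrsim\eta_*\xi$, with probability at least $1/4$, in one of the two systems.*

*Proof.* Put $\eta=c\eta_*$, $\epsilon'=(1+\eta)\epsilon$, $C'=1-\epsilon'$ and $\alpha=C'/C\in[2/3,1]$. Let $G'$ and $D'$ correspond to $C'$. We have

$$(1-C'P)G=\alpha+(1-\alpha)G,\qquad1-\alpha=\eta\epsilon/C.\tag{16}$$

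Let the $w_t(x)$ be independent centred Gaussians of variance $v$. The first system has coupling $C$ and

$$L_t=\mu+w_t,\qquad R_t=\mu/\epsilon+Gw_t,\qquad Z_t=0.$$

The second has coupling $C'$, starts from $Z_0=0$, and is defined by

$$L_t=\mu\epsilon'/\epsilon+\alpha w_t,\qquad R_t=\mu/\epsilon+Gw_t+\nu G'Z_{t-1},$$

$$Z_t=(1-\nu)Z_{t-1}-(1-\alpha)Gw_t,$$

with $\nu\in[0,1]$ chosen below. By Eq. (16), both satisfy Eq. (1). In the second system, for an absolute constant $A_1$,

$$\mathbb EZ_t(x)^2\le A_1\eta^2v\xi^{-2}\min(T,1/\nu).$$

If $\beta M\ge1$, then $\eta\le2c\sqrt\beta$. Take $\nu=0$. For small $c$ the stress bound holds, and the two records are identical.

If $\beta M<1$, then $\eta\le2c(\beta/M)^{1/4}$. Take

$$\nu=\frac{A_1\eta^2v}{\xi^2b^2}=\frac{A_1\eta^2}{\beta T}.$$

For small $c$ this is at most one, and the stress bound holds again.

Choose a cutoff $0\le\chi\le1$ that equals one on the observed cells and is supported on $O(M\xi^2)$ cells. Its first and second differences can be taken to be $O(\xi^{-1})$ and $O(\xi^{-2})$. On the observed cells, the second record equals $\mu/\epsilon+G(w_t+d_t)$, where

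$$d_t=\nu(1-CP)(\chi f),\qquad f=G'Z_{t-1}.$$

The discrete product rule gives

$$|d_t(x)|\lesssim\nu\Big(|(1-CP)f(x)|+\xi^{-1}\sum_{|e|=1}|f(x+e)-f(x)|+\xi^{-2}|f(x)|\Big).$$

The field $Z_{t-1}$ is stationary in space. The relevant Fourier multipliers satisfy $D/D'\lesssim1$, $|k|/D'\lesssim\xi$ and $1/D'\lesssim\xi^2$. Hence $\|d_t(x)\|_2\lesssim\nu b$.

Each $d_t$ has finite support and depends only on earlier loads. By the chain rule, the relative entropy of $(w_t+d_t)_{t\le T}$ with respect to $(w_t)_{t\le T}$ is at most

$$\frac1{2v}\sum_{t,x}\mathbb Ed_t(x)^2\lesssim\frac{TM\xi^2\nu^2b^2}v=\frac{A_1^2M\eta^4}\beta\lesssim c^4.$$

The two observed records are the same function of these two sequences. Pinsker's inequality gives the bound on total variation for small $c$. The last assertion follows because the two values of $\xi$ differ by $\gtrsim\eta_*\xi$. ∎

Within this class, a record much longer than $b^2/[v(1-C)]$ is thus necessary and sufficient for a small relative error as $C\to1$, however many cells are observed. The lower bound concerns the whole class, with unknown loading parameters. Knowledge of a particular toppling rule may allow better estimates.

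The first system in the proof also explains our change of statistic. The energy series of each disc is an independent, identically distributed Gaussian sequence. Any statistic of that series which is invariant under increasing affine maps, such as the count of orbit candidates, has the same distribution for all radii and all couplings.

### C. Catalogues with one position per event

For the Abelian Bak–Tang rule [14], a law of the same kind holds for catalogues that list only a time, a position and an energy.

Consider a periodic grid with the Poisson drive of Sec. V A, in its stationary state. A cell with at least $q$ grains loses $q$ and gives $p$ to each neighbour, where $p\ge1$ and $C=4p/q<1$. The energy of an event is its number of topplings. Its listed position is that of one of these topplings, chosen uniformly at random.

Let $E(x)$ be the energy listed at $x$ in a window, and let $E_1(x)$ be the part due to events with a single toppling. In Sec. III, use the centred $E_1$ for the central factor, and the centred $E$ for the surroundings and the surrogates.

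**Theorem 4.** *Let $n\to\infty$, then $\tau\to\infty$, and then let the grid grow. The ratios of the significances of different regions converge to those of*

$$|B|^{-1/2}\sum_{y\in B}g(y).$$

*This function has the monotonicity property of Theorem 1(b). As $C\to1$, its maximizing radii are $(s_0+o(1))\xi$, where $s_0\approx1.11$ is the unique positive root of $s^2K_0(s)+sK_1(s)=1$.*

*Proof.* We use Dhar's results [5]. Adding a grain and relaxing permutes the recurrent configurations, and the stationary measure is uniform on them. A stable configuration is recurrent exactly when there is no nonempty set of cells in which every cell holds fewer than $p$ times its number of neighbours in the set.

Let $\pi_1$ be the stationary probability that an addition causes exactly one toppling. It is positive. Indeed, put $q-1-p$ grains on the four neighbours of a cell and $q-1$ grains elsewhere. This configuration is recurrent on grids of side at least four, and an addition at that cell causes one toppling.

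Let $L(z)$ be the load in the window. Given all times and places of additions, the state before each addition is still uniform. Hence the conditional mean of $E_1(x)$ is $\pi_1L(x)$, and

$$\operatorname{Cov}(E_1(x),L(z))=\pi_1\tau\,\delta_{xz}.$$

Given the avalanches, $E_1$ is determined and $E$ has mean $R/q$, where $R=G(L-\Delta Z)$ is the release in the window. The stress change $\Delta Z$ is bounded. Moreover $\operatorname{Var}E_1(x)=O(\tau)$, since $E_1$ counts transitions of a finite irreducible Markov chain. Therefore

$$\operatorname{Cov}(E_1(x),E(x+y))=\frac{\pi_1\tau}q\,g_{\rm per}(y)+O(\sqrt\tau),$$

where the periodized kernel $g_{\rm per}$ tends to $g$ as the grid grows. The surrogate standard deviation is again proportional to $\sqrt{|B|}$, so the ergodic theorem gives the first assertion.

The proof of Theorem 1(b) applies unchanged, with the weight $e^{-\lambda t}$ in place of $te^{-\lambda t}$.

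In units of $\xi$, the probability distribution $\epsilon g$ has a characteristic function tending to $1/(1+|k|^2)$. Its radial distribution function therefore converges uniformly to $1-sK_1(s)$, and $\epsilon g(0)\to0$. For $r=s\xi$,

$$\epsilon\xi\,|B_r|^{-1/2}\sum_{B_r}g\longrightarrow\frac{1-sK_1(s)}{\sqrt\pi\,s},\tag{17}$$

uniformly on compact subsets of $(0,\infty)$.

The left side is $O(1/s)$. It is also $O(\sqrt s)$, because the Hölder and Hausdorff–Young inequalities give

$$\sum_{B_r}g\le|B_r|^{3/4}\|1/D\|_{L^{4/3}}\lesssim|B_r|^{3/4}\xi^{1/2}.$$

So the maximizers stay in a compact subset of $(0,\infty)$.

The derivative of the limit in Eq. (17) has the sign of $s^2K_0+sK_1-1$. This expression vanishes at $0$, tends to $-1$ at infinity, and has derivative $s(K_0-sK_1)$. Now $K_0-sK_1$ runs from $+\infty$ to $0$, and its derivative $sK_0-K_1$ changes sign once, from negative to positive, by the proof of Lemma 2. Thus $K_0-sK_1$ changes sign exactly once. The limit in Eq. (17) therefore has the single maximizer $s_0$. ∎

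## VI. Summary and Outlook

For the pair statistic, the relation between scale and coupling proposed in [2] holds in a quantitative form. The scale is $s_*/(2\sqrt{1-C})$, up to a bounded number of cells, and does not depend on the relaxation rule. In a heterogeneous medium it measures the local mean coupling. Discs are asymptotically optimal regions when the transfer is isotropic. With suitable windows, the scale determines the coupling at the best possible rate in the class of balanced systems.

These results concern models. They make no claim about the Armenian catalogue, the orbit count in a particular automaton, or low-dimensional chaos. Purely deterministic loading is not covered.

Two extensions would bring the theory closer to field data. One is to catalogues that assign all the energy of an event to its epicentre, or that omit small events. The other is to the long-range, anisotropic stress transfer of an elastic crust.
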